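\documentclass[fleqn,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\title{The foundations of Maximum Caliber: lumping, time reversal, and inference}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Maximum Caliber (MaxCal) infers non-equilibrium dynamics from partial data by maximizing the Boltzmann-Gibbs (BG) entropy of paths. Its usual justification, the Shore-Johnson argument, assumes that inference is variational and relies on a disputed axiom of system independence. We derive MaxCal without either assumption. Consider any rule that updates finite-state, discrete-time Markov priors. Suppose that it commutes with the \textit{lumping} of states and with \textit{time reversal}, and that it predicts definite time averages. We prove that, for measured average counts, the rule is MaxCal. If the rule is also unchanged by data that confirm its predictions, it is MaxCal for all convex constraints. No continuity is assumed, and none of the four requirements can be dropped. Lumping and reversal alone force a superstatistical mixture of exponentially tilted Markov chains. Tsallis path entropies can meet every requirement except reversal: they infer circulating currents from an equilibrium prior and time-symmetric data.
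\end{abstract}

\section*{Introduction}
Non-equilibrium (NEQ) statistical physics needs a way to turn a few measured averages into a distribution over whole trajectories. Maximum Caliber (MaxCal) does this by maximizing the Boltzmann-Gibbs (BG) entropy of paths, as Maximum Entropy (MaxEnt) does with states~\cite{jaynes,rmp}. Pachter, Yang and Dill~\cite{pyd} argue that MaxCal is the general generative principle for NEQ. They base its uniqueness on the inference axioms of Shore and Johnson~\cite{sj}. This foundation raises two questions. First, why should inference maximize anything? Shore and Johnson assume that it does. Second, why the BG form? Their argument needs \textit{strong system independence}, which says that separate data on a priori independent systems must leave them independent. Uffink showed that a weaker reading admits the whole R\'enyi-Tsallis family~\cite{uffink}, and the axiom has been contested ever since~\cite{presse,tsallis,jk19}.

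Later work has sharpened both questions. Paris and Vencovsk\'a~\cite{pv} and Csisz\'ar~\cite{csiszar} replace the variational assumption by other postulates, including locality on subsets of states. Tikochinsky, Tishby and Levine~\cite{ttl} obtain MaxEnt from consistency, for experiments that are repeated independently. Most recently, Tr\'esor, van de Laar and de Vries~\cite{tresor} show that invariance under coarsening and under splitting into disjoint subproblems leaves all $f$-divergences. They reach BG by adding an independence requirement under reweighting. Jizba and Korbel~\cite{jk26} show that the part of system independence that selects BG is precisely the instruction to set unmeasured correlations to zero. They conclude that consistency alone does not decide the matter.

Those analyses are static, so a path enters them only as the label of an outcome. Here we use the fact that a path is ordered in time. We show that, for dynamics, consistency between descriptions of \textit{one} system does decide the matter. We assume no entropy, no ranking of distributions, no subset or system independence, and no Markov property of the posterior. The variational principle, its BG form, and strong system independence all follow.

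\section*{Inference for dynamics: priors, data, and four requirements}

\paragraph{A model consists of a prior and data.}
A \textit{prior} $Q$ is a stationary, irreducible Markov chain $(x_t)_{t\in\mathbb Z}$ on a finite set of states, with transition probabilities $q_{ab}$. It need not obey detailed balance. Finite memory, in the prior or in the observables, is covered by taking blocks of states as the states. A transition is \textit{allowed} if $q_{ab}>0$. A \textit{process} $P$ is any stationary probability distribution on trajectories of allowed transitions. It may have infinite memory.

The transition frequencies $\mu_{ab}=P(x_0=a,x_1=b)$ of a process lie in the polytope
\begin{equation}
F=\Big\{\mu\ge0:\ \sum_{ab}\mu_{ab}=1,\quad \sum_b\mu_{ab}=\sum_b\mu_{ba}\equiv\mu_a\Big\},
\end{equation}
whose coordinates are the allowed transitions. Its relative interior $F^\circ$ consists of the strictly positive $\mu$. Every $\mu\in F$ is realized by a stationary Markov chain $M_\mu$, with $p_{ab}=\mu_{ab}/\mu_a$. An observable $J_{ab}$, possibly a vector, has average $\langle J\rangle=\sum_{ab}\mu_{ab}J_{ab}$. We call $J$ a \textit{count} if its entries are integers. Occupancies, traffics and net currents are counts.

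\textit{Data} are a closed convex set $K\subset F$ that meets $F^\circ$. This includes exact averages, inequalities and error bars. The condition on $F^\circ$ says that the data do not forbid a transition outright. An \textit{inference rule} $R$ is any map that assigns to every prior $Q$ and all data $K$ a process $R(Q,K)$, the \textit{posterior}, whose frequencies lie in $K$.

\paragraph{MaxCal is one such rule.}
The Caliber per time step is the entropy rate of $P$ plus $\sum_{ab}\mu_{ab}\ln q_{ab}$. Conditioning reduces entropy, so at fixed $\mu$ the Caliber is uniquely maximized by $M_\mu$~\cite{ccc,ge}. Its value there is $-I(\mu)$, where
\begin{equation}
I(\mu)=\sum_{ab}\mu_{ab}\ln\frac{\mu_{ab}}{\mu_aq_{ab}},
\qquad
\frac{\partial I}{\partial\mu_{ab}}=\ln\frac{p_{ab}}{q_{ab}}\quad\text{on }F^\circ .
\label{eq:I}
\end{equation}
MaxCal returns $M_{\mu^*}$, where $\mu^*$ minimizes $I$ on $K$. For data $\langle J\rangle=j$, this is the familiar tilted chain~\cite{ccc,ct}
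\begin{equation}
p_{ab}=q_{ab}\,\frac{e^{-\gamma\cdot J_{ab}}}{Z}\,\frac{r_b}{r_a},
\label{eq:tilt}
\end{equation}
with Lagrange multipliers $\gamma$ and positive normalizing factors $Z$ and $r_a$.

\paragraph{What should be asked of a rule?}
Let $\phi$ merge the states of a fine-grained prior $Q'$ into those of a coarser prior $Q$. Following Kemeny and Snell~\cite{ks}, we call $\phi$ a \textit{lumping} if
\begin{equation}
\sum_{b':\,\phi(b')=b}q'_{a'b'}=q_{\phi(a')\,b}\qquad\text{for all }a',b .
\label{eq:lump}
\end{equation}
The discarded detail then has no influence on the future of the coarse state. Renaming the states is a special case. Coarse data $K$ can be read in the fine model as $\phi^{-1}K=\{\mu':\phi\mu'\in K\}$. A coarse chain $p$ with frequencies in $F^\circ$ has a \textit{lift}~\cite{ww}
\begin{equation}
p'_{a'b'}=q'_{a'b'}\,p_{ab}/q_{ab},\qquad a=\phi(a'),\quad b=\phi(b').
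\label{eq:lift}
\end{equation}
By Eq.~\eqref{eq:lump}, the lift is a stochastic matrix that lumps to $p$. It is positive on every allowed transition, so $\phi^{-1}K$ is valid data. A tilde denotes time reversal, $\tilde x_t=x_{-t}$ and $\tilde\mu_{ab}=\mu_{ba}$. Our requirements are as follows.

\begin{itemize}
\item[\textbf{(L)}] \textit{Lumping.} If the data concern only coarse states, one may lump before or after inferring: $\phi R(Q',\phi^{-1}K)=R(Q,K)$.
\item[\textbf{(T)}] \textit{Time reversal.} Reading both the prior and the data backwards gives the posterior read backwards: $R(\tilde Q,\tilde K)=\widetilde{R(Q,K)}$.
\item[\textbf{(S)}] \textit{Self-averaging.} Under the posterior, the long-run frequency of each transition has the same value on almost every trajectory.
\item[\textbf{(C)}] \textit{Confirmation.} If $K'\subset K$ are both data, and the frequencies of $R(Q,K)$ already lie in $K'$, then $R(Q,K')=R(Q,K)$.
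\end{itemize}

Requirement (T) does not make the dynamics reversible. It says that any arrow of time in the posterior must come from the prior or the data, and not from the method. Requirement (C) is standard, and is known as obstinacy or consistency~\cite{pv,csiszar}.

\paragraph{The requirements determine the rule.}
\begin{theorem}\label{thm:1}
Let $R$ satisfy \textup{(L)} and \textup{(T)}. Let the data have the form $\langle J\rangle\in B$, where $J$ is a count and $B$ is a set of values.

\textup{(i)} The posterior is a mixture of ergodic Markov chains. Each has the form of Eq.~\eqref{eq:tilt} on the transitions that it uses.

\textup{(ii)} Suppose the time average of $J$ equals $j$ on almost every posterior trajectory, where $j$ is a value of $\langle J\rangle$ attained in $F^\circ$. Then the posterior is the MaxCal process for $\langle J\rangle=j$.

In particular, \textup{(L)}, \textup{(T)} and \textup{(S)} force MaxCal for all data that specify the average of a count.
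\end{theorem}

\begin{theorem}\label{thm:2}
A rule satisfies \textup{(L)}, \textup{(T)}, \textup{(S)} and \textup{(C)} if and only if it is MaxCal for every prior and all data. No three of these requirements imply the fourth.
\end{theorem}

Part (i) of Theorem~\ref{thm:1} applies to all data, since $J$ can be the vector that counts every transition separately. In the following sections, we first show why reversal is needed, and then prove the two theorems.

\section*{Non-extensive path entropies: an arrow of time in the method}

\paragraph{Many entropies are consistent with lumping.}
Let $f$ be continuous and strictly convex on $[0,\infty)$ and differentiable on $(0,\infty)$, with $f'(0^+)=-\infty$. Consider the $f$-divergence per step (compare Ref.~\cite{wc}),
\begin{equation}
I_f(\mu)=\sum_{ab}\mu_aq_{ab}\,f\Big(\frac{\mu_{ab}}{\mu_aq_{ab}}\Big),
\end{equation}
where terms with $\mu_a=0$ vanish. The BG case is $f(t)=t\ln t$. The Tsallis case is $f(t)=(t^\alpha-t)/(\alpha-1)$, with $0<\alpha<1$.

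\begin{proposition}\label{prop}
$I_f$ has a unique minimizer on $K$, and it lies in $F^\circ$. The rule that returns the corresponding Markov chain satisfies \textup{(L)}, \textup{(S)} and \textup{(C)}. In the BG case it also satisfies \textup{(T)}.
\end{proposition}

\begin{proof}
Each term of $I_f$ is continuous on $F$, and is convex because it is the perspective of $f$. So a minimizer exists. If $\mu\notin F^\circ$, irreducibility gives an allowed transition with $\mu_a>0$ and $\mu_{ab}=0$. Move $\mu$ toward a point of $K\cap F^\circ$. That term has initial slope $-\infty$, while by convexity no term has initial slope $+\infty$. Hence every minimizer lies in $F^\circ$.

Between two minimizers every term must be affine. By strict convexity they have the same $p_{ab}$, and by irreducibility the same $\mu$. Uniqueness gives (C), and irreducibility gives (S).

For (L), consider the fine transitions above a coarse transition $ab$. By Eq.~\eqref{eq:lump}, their weights $\mu'_{a'}q'_{a'b'}$ sum to $\mu_aq_{ab}$, where $\mu=\phi\mu'$. Jensen's inequality gives $I_f(\mu')\ge I_f(\phi\mu')$, with equality for the lift \eqref{eq:lift}. The fine posterior is therefore the lift of the coarse one.

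For (T), let $\pi$ be the stationary distribution of $Q$. Reversal changes $I$ by $\sum_{ab}\mu_{ab}\ln(\pi_b/\pi_a)$, which vanishes on $F$. Also, the reversal of $M_\mu$ is $M_{\tilde\mu}$.
\end{proof}

\paragraph{The Tsallis rule infers a current that the data do not indicate.}
Take three states and the equilibrium prior $q_{ab}=1/3$. Let the data fix the occupancies $(\mu_1,\mu_2,\mu_3)=(\frac16,\frac13,\frac12)$ and the traffics $\mu_{ab}+\mu_{ba}=2m_{ab}$, with $m_{12}=m_{23}=\frac1{24}$ and $m_{31}=\frac1{12}$. Reversal changes neither the prior nor the data. The only free quantity is the cycle current $c$, defined by $\mu_{ab}=m_{ab}+c$ and $\mu_{ba}=m_{ab}-c$ for $ab=12,23,31$. We find
\begin{equation}
\frac{dI_f}{dc}\Big|_{c=0}=\sum_{ab=12,23,31}\Big[f'\Big(\frac{3m_{ab}}{\mu_a}\Big)-f'\Big(\frac{3m_{ab}}{\mu_b}\Big)\Big].
\end{equation}
For BG, the sum telescopes to zero. For Tsallis, it equals
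\begin{equation}
\frac{\alpha\,3^{\alpha-1}}{\alpha-1}\,\big(m_{12}^{\alpha-1}-m_{31}^{\alpha-1}\big)\big(\mu_1^{1-\alpha}-\mu_3^{1-\alpha}\big)\ne0 .
\end{equation}
So the Tsallis posterior circulates and breaks detailed balance, in violation of (T). Theorem~\ref{thm:1} shows that no other way of extending the Tsallis entropy to paths can repair this while keeping (L) and (S).

\section*{From consistency to exponentials: the derivation}
In this section $R$ satisfies (L) and (T). The plan is to attach coin flips to the system and use them to rewrite trajectories, without changing the prior or the data. The posterior must be blind to such rewriting, and this fixes its form.

\paragraph{Unobserved noise stays noise.}
Write $Q\times\nu$ for the prior accompanied by independent draws, one per time step, from a positive distribution $\nu$ on a finite set. We keep the symbol $K$ for data that concern only $x$.

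\begin{lemma}\label{lem:noise}
$R(Q\times\nu,K)=R(Q,K)\times\nu$.
\end{lemma}

\begin{proof}
Discarding the noise is a lumping, so the $x$-marginal is $R(Q,K)$.

First let each draw $\xi_t$ consist of $k$ fair bits $\xi_{t,i}$. Choose a nonempty finite set $A$ of pairs $(s,i)$, with $-\ell\le s\le0$ and at least one $s=0$. Define the parity
\[
\beta_t=\sum_{(s,i)\in A}\xi_{t+s,i}\pmod 2 .
\]
Under the prior, $(x_t,\xi_{t-\ell},\dots,\xi_t)$ is an irreducible Markov chain. It lumps onto $(x_t,\xi_t)$. It also lumps onto $(x_t,\beta_t)$, whose prior is $Q$ times one fair bit, because each new parity contains a fresh fair bit. Both lumpings pull $K$ back to the same data.

By (L), the law of $(x,\beta)$ under $R(Q\times\nu,K)$ is therefore the posterior of the one-bit model. Flipping that bit renames states and preserves the prior and data, so it preserves the posterior. Hence $\langle g(x)(-1)^{\beta_0}\rangle=0$ for every bounded function $g$ of the trajectory $x$. By stationarity this holds for the parity of any nonempty finite set of bits. Thus, given $x$, the bits are independent and fair.

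For general $\nu$, divide $[0,1)$ into $N$ intervals whose lengths are the probabilities of $\nu$. Intersect them with the $2^k$ dyadic intervals, and use the resulting pieces, weighted by length, as the noise. This model lumps onto both $Q\times\nu$ and the $k$-bit model. Under its posterior the dyadic labels are therefore uniform, independent, and independent of $x$. The dyadic label determines the $\nu$-label except in at most $N$ dyadic intervals. So, over $n$ consecutive times, $R(Q\times\nu,K)$ is within total variation distance $2nN2^{-k}$ of $R(Q,K)\times\nu$. Now let $k\to\infty$.
\end{proof}

This lemma uses only (L), so it holds for the Tsallis rule too. It is not the disputed axiom, which puts data on both systems.

\paragraph{Lumping and reversal give invariance under recoding.}
A \textit{recoding} $\Phi$ is a bijection of the allowed trajectories that commutes with time shifts and has a finite range $\ell\ge1$. That is, $(\Phi y)_t$ and $(\Phi^{-1}y)_t$ depend only on $y_{t-\ell},\dots,y_{t+\ell}$. The next step adapts an idea of Williams~\cite{williams}, extended to Markov measures by Parry and Tuncel~\cite{pt}: such maps can be built from forward and backward mergers of states.

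\begin{lemma}\label{lem:recode}
Suppose a recoding $\Phi$ preserves the prior $Q$, and a process satisfies the data $K$ if and only if its image under $\Phi$ does. Then $\Phi$ preserves $R(Q,K)$.
\end{lemma}

\begin{proof}
Let $y$ have law $Q$, so that $y'=\Phi y$ also has law $Q$. Define
\begin{equation}
V_t=\big(y_t,\dots,y_{t+2\ell};\ y'_{t+\ell},\dots,y'_{t+3\ell}\big).
\end{equation}
The history of $V$ up to time $t$ is a function of $y'$ up to time $t+3\ell$. The next value $V_{t+1}$ is determined by $V_t$ and $y'_{t+3\ell+1}$, because $y_{t+2\ell+1}$ is a function of $y'_{t+\ell+1},\dots,y'_{t+3\ell+1}$. Given the history, the new symbol $y'_{t+3\ell+1}$ is drawn from the row of $q$ indexed by $y'_{t+3\ell}$. Hence $V$ is a Markov chain, and $V_t\mapsto y'_{t+3\ell}$ is a lumping onto $Q$. The chain $V$ is ergodic because $y$ is. It is therefore irreducible on its states of positive probability, and is a valid prior.

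In the other direction, the values of $V$ from time $t$ onward are functions of $y$ from time $t$ onward. The previous value $V_{t-1}$ is determined by $V_t$ and $y_{t-1}$, because $y'_{t+\ell-1}$ is a function of $y_{t-1},\dots,y_{t+2\ell-1}$. Hence $V_t\mapsto y_t$ is a lumping from $\tilde V$ onto $\tilde Q$. By (T), the conclusion of (L) holds for this map too.

Along any allowed trajectory of $V$, consecutive values overlap consistently, and each value obeys the local rule that gives $y'_{t+\ell}$ from $y_t,\dots,y_{t+2\ell}$. So the two sequences read off from it satisfy $y'=\Phi y$. By hypothesis, the two maps then pull $K$ back to the same data on $V$. Under the posterior for these data, both $y$ and $y'=\Phi y$ have law $R(Q,K)$; the time offset $3\ell$ is immaterial by stationarity.
\end{proof}

\paragraph{Paths that look alike to the data keep their prior odds.}
A \textit{word} $u=u_0\dots u_n$ is a finite allowed path. We write $P(u)$ for its probability starting at time $0$, and $J(u)=\sum_tJ_{u_tu_{t+1}}$. Two words \textit{match} if they have the same length, first state, last state, and value of $J$.

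\begin{lemma}\label{lem:swap}
For data $\langle J\rangle\in B$, the posterior $P$ satisfies
\begin{equation}
\frac{P(u)}{Q(u)}=\frac{P(v)}{Q(v)}\qquad\text{whenever $u$ and $v$ match.}
\label{eq:exchange}
\end{equation}
\end{lemma}

\begin{proof}
We use the marker method of symbolic dynamics~\cite{blr}, together with a biased coin. Let $u\ne v$ match, with $n$ steps each. At every time attach a fair marker bit, and a coin $s_t$ that equals $1$ with probability $\rho=Q(v)/[Q(u)+Q(v)]$. Call the window $[t,t+n]$ \textit{marked} if its marker bits read $10\cdots0$. Marked windows cannot overlap. In each marked window, let $\Phi$ interchange the two configurations
\[
(x_t\dots x_{t+n}=u,\ s_t=1)\qquad\text{and}\qquad(x_t\dots x_{t+n}=v,\ s_t=0),
\]
and let it change nothing else. The words share their endpoints, so $\Phi$ is a recoding. It is its own inverse.

Condition on the markers. The two configurations have equal prior weight in any surroundings, since $Q$ is Markov and $Q(u)\rho=Q(v)(1-\rho)$. So each interchange preserves the prior. Any finite stretch of the trajectory is affected by only finitely many interchanges, so $\Phi$ preserves the prior.

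The sum of $J$ over a time interval changes only through the windows cut by its two ends. The change is bounded, so $\Phi$ preserves $\langle J\rangle$ for every process.

By Lemmas~\ref{lem:noise} and~\ref{lem:recode}, $\Phi$ preserves the product of $P$ with the noise. Comparing the two configurations in a marked window at time $0$ gives $P(u)\rho=P(v)(1-\rho)$, which is Eq.~\eqref{eq:exchange}.
\end{proof}

\paragraph{Preserved odds imply a tilted Markov chain.}
It is known that symmetries like Eq.~\eqref{eq:exchange} lead to Markov and Gibbs measures. This is the subject of work by Diaconis and Freedman~\cite{df}, Georgii~\cite{georgii}, and Petersen and Schmidt~\cite{ps}. There the symmetry is a hypothesis, whereas here it has been derived. We prove the version that we need.

\begin{lemma}\label{lem:rigid}
Let $J$ be a count, and let an ergodic process $P$ satisfy Eq.~\eqref{eq:exchange}. Then $P$ is a Markov chain, and Eq.~\eqref{eq:tilt} holds on the transitions that it uses. If its average $j=\langle J\rangle$ is also attained in $F^\circ$, then $P$ is the MaxCal process for $j$.
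\end{lemma}

\begin{proof}
\textit{Markov property.} We join words by identifying the last state of one with the first state of the next. Let $u$ end at $a$, and let $v$ and $w$ be loops from $a$ to $a$. Then $uwv$ and $uvw$ match and have equal prior probability, so $P(uwv)=P(uvw)$. Sum over all loops $w$ of $k$ steps. The left side becomes the probability of seeing $u$ and then, $k$ steps later, $v$. The right side becomes the probability of seeing $uv$ and then, $k$ steps later, $a$. Averaging over $k$ and using ergodicity gives
\begin{equation}
P(u)P(v)=P(uv)P(a).
\label{eq:markov}
\end{equation}
By Poincar\'e recurrence, any word starting at $a$ almost surely continues to a loop. Summing over its shortest such continuations extends Eq.~\eqref{eq:markov} to all words $v$ starting at $a$. This is the Markov property.

\textit{Exponential form.} Let $\mu$ be the frequencies of $P$, and let $E$ be the strongly connected set of transitions with $\mu_{ab}>0$. Define the linear space
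\[
W=\Big\{z:\ \sum_bz_{ab}=\sum_bz_{ba}\ \text{for all }a,\quad\sum_{ab}z_{ab}=0,\quad\sum_{ab}z_{ab}J_{ab}=0\Big\}.
\]
These equations have integer coefficients. Rational vectors are therefore dense in $W$, and also in its subspace of vectors supported on $E$.

Take an integer $z\in W$ that either vanishes off $E$ or is strictly positive off $E$. By the ergodic theorem, some word $u$ with $P(u)>0$ uses every transition of $E$ more than $\max|z_{ab}|$ times. Add $z$ to its transition counts. The new counts are nonnegative, and their support is strongly connected and contains $E$. At each state they have the same excess of departures over arrivals as before. By Euler's theorem on trails, they are the counts of a word $v$ with the same endpoints as $u$. Since $z\in W$, the two words match.

If $z$ vanishes off $E$, Eq.~\eqref{eq:exchange} now gives $\sum_{ab\in E}z_{ab}\ln(p_{ab}/q_{ab})=0$. Such $z$ span the subspace supported on $E$. So, on $E$, the vector $\ln(p_{ab}/q_{ab})$ is a linear combination of the constraints that define $W$:
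\[
\ln(p_{ab}/q_{ab})=\ln r_b-\ln r_a-\ln Z-\gamma\cdot J_{ab}.
\]
This is Eq.~\eqref{eq:tilt}.

\textit{Optimality.} Suppose $\mu^\circ\in F^\circ$ also has $\langle J\rangle=j$. Then $\mu^\circ-\mu$ lies in $W$ and is strictly positive off $E$. By density and rescaling, some integer $z\in W$ has the same property. The corresponding word $v$ uses every allowed transition, and $P(v)>0$ by Eq.~\eqref{eq:exchange}. Hence $\mu\in F^\circ$. By Eq.~\eqref{eq:I}, the gradient of $I$ at $\mu$ is then orthogonal to $W$, the space of directions that preserve $\langle J\rangle=j$. Since $I$ is convex, $\mu$ is its constrained minimizer.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
We use the ergodic decomposition theorem: conditioning a stationary process on the long-run frequencies of all words expresses it as a mixture of ergodic processes.

Let $u$ and $v$ match, with $n$ steps each. Then $uw$ and $vw$ match for every continuation $w$, and Lemma~\ref{lem:swap} gives $P(uw)/Q(u)=P(vw)/Q(v)$. It follows that
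\[
P(u\text{ and }A)/Q(u)=P(v\text{ and }A)/Q(v)
\]
for every event $A$ determined by $x_n,x_{n+1},\dots$. Events defined by long-run frequencies are of this kind. There are countably many pairs of words, so almost every ergodic component satisfies Eq.~\eqref{eq:exchange}. Lemma~\ref{lem:rigid} gives (i). Under the hypothesis of (ii), almost every component has average $j$. Each therefore equals the same MaxCal process.
\end{proof}

\section*{Beyond exact counts: error bars and real-valued observables}
Lemma~\ref{lem:rigid} needed integer observables, and it does not say which value to choose within an error bar. Confirmation settles both points. We now prove Theorem~\ref{thm:2}. Proposition~\ref{prop} shows that MaxCal meets all four requirements. For the converse, let $R$ meet all four.

\paragraph{An unobserved coin can serve as a slack variable.}
\begin{lemma}\label{lem:ray}
Let $\mu^1\in F^\circ$, and let $Y$ be the intersection of $F$ with a ray that starts at $\mu^1$ and has a rational direction. The frequencies $\mu^Y$ of $R(Q,Y)$ satisfy $I(\mu^Y)\le I(\mu^1)$.
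\end{lemma}

\begin{proof}
Let $G$ be an integer vector along the ray. Let the components of $J$ be an integer basis of the vectors orthogonal to $G$. Then $Y=\{\mu\in F:\langle J\rangle=j,\ \langle G\rangle\ge g\}$, where $j$ and $g$ are the values at $\mu^1$.

We may suppose $\mu^Y\ne\mu^1$. Choose a positive integer $\kappa$ so large that $\rho(\mu)=(\langle G\rangle_\mu-g)/\kappa$ is less than $1$ throughout $Y$. Attach a coin $s_t\in\{0,1\}$ of bias $\rho_0=\rho(\mu^Y)>0$, and consider the data
\[
K':\qquad\langle J\rangle=j,\qquad\langle G-\kappa s\rangle=g .
\]
These data specify the average of a count. They imply $Y$, because $s\ge0$. For each $\mu\in Y$, the chain $M_\mu$ with an independent coin of bias $\rho(\mu)$ satisfies $K'$. Taking $\mu$ strictly between $\mu^1$ and $\mu^Y$ makes all frequencies positive, so $K'$ is valid data.

By Lemma~\ref{lem:noise}, the posterior for $Y$ in the extended model is $R(Q,Y)$ with an independent coin of bias $\rho_0$. This process satisfies $K'$. By (C) it is the posterior for $K'$, and by Theorem~\ref{thm:1} it is the MaxCal process for $K'$. Hence $\mu^Y\in F^\circ$, and $\mu^Y$ minimizes
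\[
I(\mu)+\rho(\mu)\ln\frac{\rho(\mu)}{\rho_0}+\big(1-\rho(\mu)\big)\ln\frac{1-\rho(\mu)}{1-\rho_0}
\]
over $Y$. The point $\mu^Y$ is not an endpoint of $Y$, and the coin terms together have zero derivative there. So $I$ has zero derivative along $Y$ at $\mu^Y$. By convexity, $\mu^Y$ minimizes $I$ on $Y$.
\end{proof}

\paragraph{The variational principle follows for all convex data.}
Given $K$, let $\mu^*\in F^\circ$ minimize $I$ on $K$, and define
\begin{equation}
H=\{\mu\in F:\ \nabla I(\mu^*)\cdot(\mu-\mu^*)\ge0\}.
\end{equation}
By convexity, $K\subset H$ and $\mu^*$ minimizes $I$ on $H$. It does so uniquely, by Proposition~\ref{prop}. Let $\mu^H$ be the frequencies of $R(Q,H)$. Suppose that $\mu^H\ne\mu^*$, so that $I(\mu^H)>I(\mu^*)$.

Near $\mu^*$, the set $H\cap F^\circ$ contains a nonempty, relatively open set on which $I<I(\mu^H)$. The affine hull of $F$ is defined by integer equations. We can therefore choose $\mu^1$ in this open set with $\mu^H-\mu^1$ rational. The segment $\Sigma$ from $\mu^1$ to $\mu^H$ is valid data and lies in $H$. By (C), the posterior for $\Sigma$ has frequencies $\mu^H$.

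Extend $\Sigma$ beyond $\mu^H$ to a ray $Y$ within $F$. Lemma~\ref{lem:ray} gives
\begin{equation}
I(\mu^Y)\le I(\mu^1)<I(\mu^H).
\label{eq:contra}
\end{equation}
If $\mu^Y\in\Sigma$, then (C) gives $\mu^Y=\mu^H$, which contradicts Eq.~\eqref{eq:contra}. Otherwise $\mu^H$ lies between $\mu^1$ and $\mu^Y$, and Eq.~\eqref{eq:contra} contradicts the convexity of $I$.

Hence $\mu^H=\mu^*$. Apply (S) and Theorem~\ref{thm:1}(ii), with $J$ counting every transition. This gives $R(Q,H)=M_{\mu^*}$. Since $\mu^*\in K\subset H$, a final use of (C) gives $R(Q,K)=M_{\mu^*}$.

\paragraph{None of the four requirements is redundant.}
Each rule below satisfies three of the requirements and differs from MaxCal.

\textit{Without} (T). Use the Tsallis rule of Proposition~\ref{prop}.

\textit{Without} (L). Return the Markov chain of greatest entropy rate in $K$, ignoring the sizes of the allowed $q_{ab}$. The proofs of existence, uniqueness, (T), (S) and (C) in Proposition~\ref{prop} carry over. With no constraints, this rule turns a biased coin into a fair one.

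\textit{Without} (S). Let $\mu^Q$ be the prior frequencies, and put $K_2=\{\mu\in F:(\mu+\mu^Q)/2\in K\}$. If $K_2$ meets $F^\circ$, return the equal mixture of $Q$ and the MaxCal process for $K_2$. Otherwise return MaxCal for $K$. Forming $K_2$, and testing whether it meets $F^\circ$, commute with reversal and with pulling back by a lumping. This gives (T) and (L). Shrinking $K$ while retaining the posterior retains the selected minimizer and the case that applies, which gives (C). For a fair-coin prior and a heads frequency of $0.6$, this rule mixes coins of bias $0.5$ and $0.7$.

\textit{Without} (C). Let $p^*$ be the MaxCal chain for $K$. Let $\mu^{**}$ minimize
\[
I(\mu)-2\sum_{ab}\mu_{ab}\ln(p^*_{ab}/q_{ab})
\]
over all of $F$. Return $M_{\mu^{**}}$ if $\mu^{**}\in K$, and MaxCal otherwise. The ratio $p^*/q$ is unchanged by lifting, and the linear term is unchanged by reversal. So the proof of Proposition~\ref{prop} gives (L), (T) and (S). For a fair-coin prior and a heads frequency of at least $2/3$, this rule predicts $4/5$ rather than $2/3$.

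This completes the proof of Theorem~\ref{thm:2}. \hfill$\square$

\section*{Consequences for model-making}

\paragraph{Finite-time MaxCal and MaxEnt are special cases.}
Consider repeated runs of a finite protocol, which may be time-dependent and non-Markovian. Take the complete paths $k$ of one run as the states, with the memoryless prior $q_{k'k}=q_k$. For data on $\langle J\rangle=\sum_kp_kJ_k$, Eq.~\eqref{eq:tilt} holds with constant $r$ and becomes
\begin{equation}
p_k^*=q_k\,e^{-\gamma J_k}/Z .
\label{eq:finite}
\end{equation}
This is the MaxCal distribution of Ref.~\cite{pyd}. When $k$ labels microstates and $J$ is the energy, it is the Boltzmann distribution. The closest earlier derivation is that of Ref.~\cite{ttl}, which assumes independent repetitions. Here independence of the runs under the posterior is a conclusion, and correlated priors are treated equally.

\paragraph{Strong system independence becomes a theorem.}
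Take two independent priors whose product is irreducible, with separate data on each. A joint entropy rate is at most the sum of the two marginal rates, with equality for independent processes. So the product of the two MaxCal posteriors maximizes the joint Caliber. By Theorem~\ref{thm:2}, every rule that meets our requirements returns this product. Both parts of the axiom identified by Jizba and Korbel~\cite{jk26}, marginal consistency and the absence of inferred correlations, therefore follow. Likewise, the Markov property had been derived by maximizing the Caliber~\cite{ge,lee}. Under (L), (T) and (S) it now follows without any maximization.

\paragraph{Where do non-exponential distributions fit?}
Take a memoryless uniform prior on $\{0,1,2\}$, and let the data fix the mean at a value other than $1$. Theorem~\ref{thm:1} forces positive probabilities with $p_0p_2=p_1^2$. A positive Tsallis or R\'enyi maximizer of index $\alpha\ne1$ instead has $p_0^{\alpha-1}+p_2^{\alpha-1}=2p_1^{\alpha-1}$. By the inequality of arithmetic and geometric means, both can hold only if $p_0=p_2$, which the data exclude. So these static rules have no extension to dynamics that satisfies (L), (T) and (S).

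This does not forbid power laws. They can come from the prior or the observables. They can also arise when an environment varies between realizations, so that self-averaging fails. Theorem~\ref{thm:1}(i) says what remains possible in that case: a mixture of tilted chains, which is superstatistics~\cite{bc}.

\section*{Conclusions}
Static inference admits many entropies, and choosing among them has required extra postulates of independence or locality. For dynamics, we have shown that a rule must be Maximum Caliber if it respects lumping and time reversal, predicts definite time averages, and stands by confirmed predictions. Among the entropies that respect lumping, reversal is what selects the BG form.

The theorems concern rules defined on all finite-state, discrete-time Markov priors, including priors with auxiliary variables. They do not constrain a rule defined only for a single static outcome. We have not treated continuous time, infinite state spaces, or data that forbid a transition outright. Within this scope, the modeler supplies the states, the prior and the data, and the four requirements determine the posterior.

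\end{document}
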